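\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\DU}{\mathcal{D}_{2}^{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Sums of two dependent uniform random variables:\\ a least-squares proof of the tail-bound characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can a random variable be split into two uniform ones? Chaudhary and Khandelwal showed that the mean and a family of joint tail bounds decide the matter, and derived this from Kantorovich duality. We give a short direct proof of their theorem. Among all splits of the given law, take one whose average marginal is nearest to uniform in the least-squares sense. A single bound with $r$ distinct thresholds, read off from that split, shows that its squared error is at most $1/(r+1)$. The error is therefore zero. The same argument covers any number of copies of any law on a compact interval.
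\end{abstract}

\noindent{\small 2020 Mathematics Subject Classification: Primary 60E05; Secondary 60E15.}

\section{Introduction}\label{sec:intro}

A random amount $S$ between $0$ and $2$ is to be shared between two people. Can it be done so that each share is uniform on $[0,1]$? Let $\DU$ be the set of laws of $S$ for which it can, that is, the laws of $X+Y$ with $X$ and $Y$ standard uniform and arbitrarily dependent. Describing such sets is a basic problem of risk aggregation.

The best bound on one tail probability of a sum is classical \cite{Makarov,Ruschendorf}. Mao et al.\ \cite{MWW} showed that convex order describes the sums of three or more uniforms, and obtained partial results for two, where it does not. The case of two was settled by Chaudhary and Khandelwal \cite[Theorem~4.1]{CK}. Given \emph{thresholds} $0<\eta_1\le\dots\le\eta_r\le1$, set $\eta_{r+1}=1$ and
\[
\xi_\ell=\max\{\eta_q+\eta_{q'}:\ q+q'=\ell+1,\ 1\le q,q'\le r+1\},\qquad 1\le\ell\le2r.
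\]
Their theorem is that $\DU$ consists of the mean-one laws on $[0,2]$ that obey all the bounds
\begin{equation}\label{eq:tails}
\sum_{\ell=1}^{2r}\PP(S\ge\xi_\ell)\ \le\ 2\sum_{q=1}^r(1-\eta_q),
\end{equation}
and that only distinct thresholds in $(0,1)$ need to be tested.

The proof in \cite{CK} holds the marginals fixed and lets the law of the sum vary. It separates a law from $\DU$ by the Hahn--Banach theorem, and quotes Kantorovich duality to turn the separating function into a continuous potential. That potential is made Lipschitz by the Weierstrass theorem, tilted to be monotone, and rounded to a staircase. A further limit reduces general thresholds to distinct ones. The earlier finite description of Li et al.\ \cite[Proposition~3.1]{LLY}, for diagonal sums of doubly stochastic matrices, likewise uses separation followed by linear programming duality.

This note holds the law of the sum fixed and lets the marginals vary. To each way of splitting $S$ we attach a probability density on $[0,1]$, its \emph{profile}, which equals $1$ when the two shares are uniform. The bound \eqref{eq:tails} then says that some profile averages at most $1$ over the thresholds. Take the profile of least $L^2$ norm and use its own quantiles as thresholds. One Riemann sum shows that it equals $1$.

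The Hahn--Banach theorem, Kantorovich duality, the approximation of general potentials, and the limit for distinct thresholds all drop out. Beyond elementary integration we use one standard fact: every sequence of laws on a compact metric space has a weakly convergent subsequence, along which the probability of a Borel set converges whenever its boundary is null for the limit \cite[Theorems~2.1 and~5.1]{Billingsley}.

Some of the ingredients are borrowed. The counting identity behind Lemma~\ref{lem:bound} is \cite[Lemma~4.1]{CK}; we prove it again, with an explicit split. Placing thresholds at quantiles is the counterpart of the rounding step of \cite{CK}. Lemma~\ref{lem:least} is the classical nearest-point argument for convex sets (see, for instance, \cite[Section~16.3]{vNM}), and reading the decisive constraint off a point of least norm is familiar from submodular optimization \cite{Fujishige}. What we add is the choice of the convex set: for profiles, the point of least norm supplies both the coupling and the thresholds.

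Section~\ref{sec:setup} introduces splits and profiles. Section~\ref{sec:tails} proves the theorem and then extends it to other marginals.

\section{Setup and the least-squares split}\label{sec:setup}

Let $F$ be a law on $[0,2]$ and $S\sim F$. Integrals without limits are Lebesgue integrals over $[0,1]$. A \emph{split} of $F$ is the law of a pair $(X,Y)$ with values in $[0,1]^2$ and $X+Y\sim F$. The pair $(S/2,S/2)$ gives one. The \emph{profile} of a split is
\[
p(t)=t+\tfrac12\PP(X\ge t)+\tfrac12\PP(Y\ge t),\qquad 0\le t\le1.
\]
Directly from the definition,
\begin{equation}\label{eq:profile}
0\le p\le2,\qquad p(0)=1,\qquad p(t)-t\text{ is nonincreasing},\qquad \int p=\frac{1+\EE S}{2}.
\end{equation}

\begin{lem}[Least squares]\label{lem:least}
Some split of $F$ has a profile $p$ such that $\int p^2\le\int p\,\tilde p$ for the profile $\tilde p$ of every split of $F$.
\end{lem}

\begin{proof}
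Take a sequence of splits along which the squared $L^2$ norm of the profile tends to its infimum, and pass to a weakly convergent subsequence. The limit is a split, since addition is continuous. Call its profile $p$. The profiles converge to $p$ off the countably many atoms of the limiting marginals, so $p$ attains the infimum by bounded convergence.

A mixture of two splits is a split, so $p+\lambda(\tilde p-p)$ is a profile for $0<\lambda\le1$. Minimality gives $2\lambda\int p(\tilde p-p)+\lambda^2\int(\tilde p-p)^2\ge0$. Divide by $\lambda$ and let $\lambda\downarrow0$.
\end{proof}

\section{Joint tail bounds}\label{sec:tails}

\subsection{The characterization}

Note that $\xi_\ell\le\xi_{\ell+1}$: in a maximizing pair for $\xi_\ell$ the smaller index is at most $r$, and can be increased by one.

\begin{lem}[What one bound says]\label{lem:bound}
For fixed thresholds $0<\eta_1\le\dots\le\eta_r\le1$, the bound \eqref{eq:tails} holds if and only if some split of $F$ has a profile $p$ with $\sum_{q=1}^rp(\eta_q)\le r$.
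\end{lem}

\begin{proof}
Put $u(x)=\#\{q\le r:\eta_q\le x\}$ and $N(s)=\#\{\ell\le2r:\xi_\ell\le s\}$. The left side of \eqref{eq:tails} is $\EE N(S)$, while the condition $\sum_{q=1}^rp(\eta_q)\le r$ reads
\[
\EE[u(X)+u(Y)]\ \le\ 2\sum_{q=1}^r(1-\eta_q).
\]
So it suffices to show that $\EE N(S)$ is the minimum of $\EE[u(X)+u(Y)]$ over all splits.

\emph{No split gives less.} Let $x,y\in[0,1]$, $i=u(x)$, and $j=u(y)$. We claim that $N(x+y)\le i+j$. This is clear if $i=j=r$. Otherwise at least one of the inequalities $x\le\eta_{i+1}$ and $y\le\eta_{j+1}$ is strict, so $x+y<\xi_{i+j+1}$, and the claim follows.

\emph{One split gives no more.} For each $\ell$ fix a pair with $q+q'=\ell+1$ and $\eta_q+\eta_{q'}=\xi_\ell$. Let $s\in[0,2]$. If $N(s)=2r$, take $x=y=s/2$. Otherwise $s<\xi_\ell$ for $\ell=N(s)+1$, and we divide $s$ proportionally:
\[
x=\frac{s}{\xi_\ell}\,\eta_q<\eta_q,\qquad y=\frac{s}{\xi_\ell}\,\eta_{q'}<\eta_{q'},
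\]
so that $u(x)+u(y)\le(q-1)+(q'-1)=\ell-1$. In both cases $x,y\in[0,1]$, $x+y=s$, and $u(x)+u(y)\le N(s)$. The map $s\mapsto(x,y)$ is linear on each of finitely many intervals, hence Borel. Applying it to $S$ gives the required split.
\end{proof}

\begin{thm}[Chaudhary and Khandelwal]\label{thm:main}
For a law $F$ on $[0,2]$ and $S\sim F$, these three statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $F\in\DU$.
\item $\EE S=1$, and \eqref{eq:tails} holds whenever $r\ge1$ and $0<\eta_1\le\dots\le\eta_r\le1$.
\item $\EE S=1$, and \eqref{eq:tails} holds whenever $r\ge1$ and $0<\eta_1<\dots<\eta_r<1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). A split with uniform marginals has $\EE S=1$ and profile identically $1$, so Lemma~\ref{lem:bound} applies. Statement (iii) is a special case of (ii).

(iii)$\Rightarrow$(i). Take the split $(X,Y)$ of Lemma~\ref{lem:least}. By \eqref{eq:profile} its profile $p$ is a probability density. Given $r\ge1$, choose
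\[
0=\eta_0<\eta_1<\dots<\eta_r<\eta_{r+1}=1\qquad\text{with}\qquad\int_0^{\eta_q}p=\frac q{r+1}.
\]
By (iii) and Lemma~\ref{lem:bound}, some profile $\tilde p$ has $\sum_{q=1}^r\tilde p(\eta_q)\le r$. By \eqref{eq:profile}, $\tilde p(\eta_0)=1$, and $\tilde p\le\tilde p(\eta_q)+\eta_{q+1}-\eta_q$ on $[\eta_q,\eta_{q+1}]$. Hence
\begin{equation}\label{eq:key}
\int p^2\ \le\ \int p\,\tilde p\ \le\ \frac1{r+1}\sum_{q=0}^r\bigl(\tilde p(\eta_q)+\eta_{q+1}-\eta_q\bigr)\ \le\ 1+\frac1{r+1}.
\end{equation}
Thus $\int(p-1)^2=\int p^2-1\le1/(r+1)$. As $p$ does not depend on $r$, we get $p=1$ almost everywhere.

Now exchange $X$ and $Y$ on the toss of an independent fair coin. The sum is unchanged, and each new coordinate is at least $t$ with probability $p(t)-t$. This equals $1-t$ for almost every $t\in(0,1]$, and so for every such $t$ by left continuity. Both coordinates are therefore uniform.
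\end{proof}

\begin{rem}[Where a violated bound lies]
Suppose that $F$ has mean one and $F\notin\DU$. Then the profile of Lemma~\ref{lem:least} has $\delta=\int(p-1)^2>0$. For every $r\ge1$ with $r+1>1/\delta$, its quantiles at the levels $1/(r+1),\dots,r/(r+1)$ violate \eqref{eq:tails}, since otherwise \eqref{eq:key} would give $\delta\le1/(r+1)$.
\end{rem}

\subsection{Other marginals and more summands}

The proof made little use of the uniform law or of the number two. For $n=2$ the next statement is \cite[Proposition~4.1]{CK}.

\begin{prop}[Copies of a bounded law]\label{prop:general}
Let $n\ge2$ and $a<b$, and let $Z$ and $S$ take values in $[a,b]$ and $[na,nb]$, respectively. For $a<\eta_1\le\dots\le\eta_r\le\eta_{r+1}=b$ and $1\le\ell\le nr$, let $\xi_\ell$ be the largest sum $\eta_{q_1}+\dots+\eta_{q_n}$ with $1\le q_k\le r+1$ and $\sum_k(q_k-1)=\ell-1$. Then $S$ has the law of a sum of $n$ variables, each distributed as $Z$, if and only if $\EE S=n\,\EE Z$ and
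\[
\sum_{\ell=1}^{nr}\PP(S\ge\xi_\ell)\ \le\ n\sum_{q=1}^r\PP(Z\ge\eta_q)
\]
for all $r\ge1$ and all such thresholds. Distinct thresholds in $(a,b)$ suffice.
\end{prop}

\begin{proof}
Rescale to $[a,b]=[0,1]$ and put $M(t)=\PP(Z<t)$. A split is now the law of a vector $(X_1,\dots,X_n)$ in $[0,1]^n$ whose sum is distributed as $S$, and its profile is
\[
p(t)=M(t)+\frac1n\sum_{k=1}^n\PP(X_k\ge t).
\]
Then $0\le p\le2$, $p(0)=1$, $p-M$ is nonincreasing, and $\int p=1-\EE Z+\EE S/n$. Lemma~\ref{lem:least} holds with the same proof.

Lemma~\ref{lem:bound} also holds for the new bound, with $N$ counting all $nr$ points $\xi_\ell$, which are again nondecreasing. Indeed, if $m=\sum_ku(x_k)<nr$, then $\sum_kx_k<\sum_k\eta_{u(x_k)+1}\le\xi_{m+1}$, so $N(\sum_kx_k)\le m$. In the other direction, divide $s$ equally if $N(s)=nr$. Otherwise take $x_k=s\,\eta_{q_k}/\xi_\ell$, where $\ell=N(s)+1$ and $(q_k)$ attains $\xi_\ell$. In both cases $\sum_ku(x_k)\le N(s)$.

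A split whose coordinates are all distributed as $Z$ has $\EE S=n\,\EE Z$ and profile $1$, which gives necessity. For sufficiency, \eqref{eq:key} holds with $\eta_{q+1}-\eta_q$ replaced by $M(\eta_{q+1})-M(\eta_q)$, because these increments add up to at most $1$. So $p=1$ almost everywhere. After an independent, uniformly random permutation, each coordinate has tail function $1-M$ and hence the law of $Z$.
\end{proof}

\section{Concluding remarks}

In terms of splits, the theorem exchanges two quantifiers. The tail bounds say that for each list of thresholds some split has tails no heavier than uniform on average over that list. Least squares produces one split that serves for every list at once. The argument does not tell which bounds are redundant, a question studied on grids in \cite{CKfacets}. Nor does it settle the problem posed in \cite{CK} of whether convex order is enough for laws with density at most two.

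\end{document}
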